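\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Ll}{\mathrm{L}_{\mathrm{loc}}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Uniqueness for the 2D Vlasov-Navier-Stokes system\\ with finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

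\begin{document}
\maketitle

\begin{abstract}
We show that the two-dimensional Vlasov-Navier-Stokes system, on the plane or on the torus, has exactly one weak solution for every initial datum of finite mass and energy whose distribution function $f_0$ is bounded. This removes the decay hypothesis from the uniqueness theorem of Han-Kwan, Miot, Moussa and Moyano. Boundedness can be relaxed too: it suffices that $f_0\in\Ld^2$, or more generally that $(1+|v|)f_0$ belong to the weak Lebesgue space $\Ld^{4/3,\infty}$. The macroscopic density may be unbounded, and the proof relies instead on an estimate of the time that the particles spend near a given trajectory.
\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov-Navier-Stokes system is a model for sprays: a cloud of particles exchanges momentum with a viscous incompressible fluid through a linear drag. It has global weak solutions, in various geometries, when the initial mass and energy are finite and the initial distribution function $f_0$ is bounded \cite{AB,BDGM,BGM,Yu}. Their behavior in large time is studied in \cite{HMM,DS}, among other works.

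In dimension two it is natural to expect these solutions to be unique. Yu \cite{Yu} addressed this question in a setting where the fluid velocity is more regular. For weak solutions, the reference result is due to Han-Kwan, Miot, Moussa and Moyano \cite{HMMM}. They obtain uniqueness when $f_0$ decays in velocity, uniformly in space, for instance when $f_0(x,v)\leq C(1+|v|)^{-k}$ with $k>4$, and they ask whether this hypothesis can be weakened. As far as we know, theirs is still the best available result. The same authors later proved weak-strong uniqueness in dimension three, again under pointwise decay \cite{HMMM3}. In the opposite direction, Li \cite{Li} showed that uniqueness fails on $\T^2$ if the fluid velocity is allowed to leave the energy class.

The decay of $f_0$ serves to bound the macroscopic density and the next two velocity moments in $\Ld^\infty$, which is what the method of Loeper \cite{Loeper}, as adapted in \cite{HMMM}, requires. For a general datum of finite energy these bounds are already false at $t=0$. In this paper we prove uniqueness without them. We need no hypothesis beyond those of the existence theory, and we can also treat a large class of unbounded distribution functions.

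We integrate the interaction between particles in time, along trajectories, before estimating it. This idea goes back to Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sch} for the Vlasov-Poisson system. It was combined with a uniform distance between trajectories by Hauray and Jabin \cite{HJ} in the study of mean-field limits. We also use the fact that the characteristics solve an equation of second order, in the spirit of Miot \cite{Miot}.

\section{Notations}

Throughout, $\Omega$ is $\R^2$ or $\T^2=\R^2/\mathbb{Z}^2$. For $x\in\Omega$, $|x|$ is the distance from $x$ to $0$, and $\B(x,r)$ is a closed ball. The Lebesgue measure of a set $E$ is $|E|$. We write $\|\cdot\|_p$ for the $\Ld^p$ norm, $p'$ for the conjugate exponent, and $\Ld^2_{\dv}(\Omega)$ for the divergence-free fields of $\Ld^2(\Omega)$. We set $\jv:=1+|v|$ and, for a distribution function $f$,
\[
\rho_f:=\int_{\R^2}f\dd v,\qquad j_f:=\int_{\R^2}vf\dd v,\qquad m_f:=\int_{\R^2}\jv f\dd v .
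\]
Points of the phase space $\Omega\times\R^2$ that serve as labels of particles are denoted $a=(x_a,v_a)$ or $b=(x_b,v_b)$. The letter $C$ stands for constants that may change from line to line.

\section{The system and the main result}

We consider, for $t\geq0$, $x\in\Omega$ and $v\in\R^2$, the system
\begin{equation}\label{VNS}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=j_f-\rho_fu,\qquad \dv u=0,\\
&\partial_tf+v\cdot\nabla_xf+\dv_v[(u-v)f]=0,\\
&(u,f)|_{t=0}=(u_0,f_0).
\end{aligned}\right.
\end{equation}

\subsection{Weak solutions and their existence}

We call $(u_0,f_0)$ a \emph{finite-energy datum} if
\[
u_0\in\Ld^2_{\dv}(\Omega),\qquad f_0\geq0,\qquad \jv^2f_0\in\Ld^1(\Omega\times\R^2).
\]

\begin{defi}\label{def:sol}
A weak solution for such a datum is a pair $(u,f)$, with $f\geq0$, such that
\begin{gather*}
u\in\Ll^\infty(\R_+;\Ld^2_{\dv}(\Omega))\cap\Ll^2(\R_+;\Hs^1(\Omega)),\qquad
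\jv^2f\in\Ll^\infty(\R_+;\Ld^1(\Omega\times\R^2)),\\
f\in\Ll^\infty(\R_+;\Ld^p(\Omega\times\R^2))\quad\text{for some }p>1,
\end{gather*}
and such that
\begin{align*}
\int_{\R_+}\!\int_\Omega \Big(u\cdot[\partial_t\psi+(u\cdot\nabla)\psi+\Delta\psi]+(j_f-\rho_fu)\cdot\psi\Big)&=-\int_\Omega u_0\cdot\psi(0),\\
\int_{\R_+}\!\int_{\Omega\times\R^2}f\,[\partial_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi]&=-\int_{\Omega\times\R^2}f_0\,\phi(0)
\end{align*}
for all smooth $\psi$ and $\phi$, compactly supported in $[0,\infty)\times\Omega$ and $[0,\infty)\times\Omega\times\R^2$, with $\dv\psi=0$.
\end{defi}

All the integrals make sense by \eqref{mq} below. No energy inequality is required. The solutions of \cite[Definition 1]{HMMM} are bounded and renormalized, and have a locally bounded second moment \cite[Lemma 1]{HMMM}, so they are weak solutions in the present sense. For bounded $f_0$, existence is known: see \cite{BDGM} for the torus and \cite[Appendix A]{HMMM} for the plane. We extend it to the data of Theorem \ref{thm:main} in Appendix \ref{app:ex}.

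\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\Omega=\R^2$ or $\T^2$, and let $(u_0,f_0)$ be a finite-energy datum. Assume that $\jv f_0\in\Ld^{4/3,\infty}(\Omega\times\R^2)$, that is, for some constant $C_0$,
\begin{equation}\label{H}
\int_E\jv f_0\dd x\dd v\leq C_0|E|^{1/4}\qquad\text{for every measurable }E\subset\Omega\times\R^2 .
\end{equation}
Then \eqref{VNS} has exactly one weak solution.
\end{thm}

By the Cauchy-Schwarz inequality, used twice,
\[
\int_E\jv f_0\leq\|\jv^2f_0\|_1^{1/2}\,\|f_0\|_2^{1/2}\,|E|^{1/4}.
\]
Hence we have the following consequence, which answers the question raised in \cite[Section 5]{HMMM}.

\begin{coro}\label{coro}
Every finite-energy datum with $f_0\in\Ld^2(\Omega\times\R^2)$ generates exactly one weak solution. This applies in particular to every finite-energy datum with $f_0\in\Ld^\infty(\Omega\times\R^2)$.
\end{coro}

\begin{rem}
Corollary \ref{coro} covers the indicator function of $\{|x|\leq\jv^{-3}\}$, which has no pointwise decay in $v$, an unbounded density and an infinite fourth moment. Theorem \ref{thm:main} also covers $f_0=(|x|+|v|)^{-3}\mathbf{1}_{|x|+|v|\leq1}$. The exponent $4/3$ is discussed in Section \ref{sec:comments}.
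\end{rem}

\subsection{Strategy and outline}

\subsubsection{Strategy of the proof}

Given two solutions, we measure their distance by a quantity $D(t)$ which controls the difference between the accelerations of a particle in the two flows, uniformly over all particles. We fix a small length $\eta$ and put $N=\log(1/\eta)$.
\begin{enumerate}
\item We bound the difference of the two fluid velocities in terms of $D$.
\item We deduce an integral inequality for $D$. Its coefficient $\gamma_a(t)$ plays the role of a Lipschitz constant for the fluid velocity at scale $\eta$, at the position of the particle $a$.
\item We bound $\gamma_a$ on average over short time intervals. Particles that are fast relative to $a$ stay near it only briefly, and the slow ones fill a small volume of phase space.
\item The inequality then gives $D\leq C\eta^{1/4}\exp(N^{3/4})$, and we let $\eta\to0$.
\end{enumerate}
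Beating a subpolynomial loss by a power of the scale is also the principle of \cite{Chemin,HMMM3}.

\subsubsection{Outline of the paper}

The tools are collected in Section \ref{sec:tools}, and the estimates on a single solution in Section \ref{sec:apriori}. The four steps occupy Section \ref{sec:steps}. Section \ref{sec:comments} describes what remains open. Appendix \ref{app:ex} deals with existence and stability, and Appendix \ref{app:K} with the Oseen kernel.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Three tools}\label{sec:tools}

\subsubsection{The Oseen kernel}

Let $K(t,x)$ be the convolution kernel of $e^{t\Delta}\mathbb{P}$ on $\Omega$, where $\mathbb{P}$ is the Leray projector, and let $\kappa_n(t,x):=(t+|x|^2)^{-n/2}$. We shall use the classical bounds (see Appendix \ref{app:K})
\begin{equation}\label{K}
|K|\leq C\kappa_2,\qquad|\nabla K|\leq C\kappa_3,\qquad|\nabla^2K|\leq C\kappa_4\qquad(0<t\leq1).
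\end{equation}
Since $\|\kappa_n(t)\|_p\leq Ct^{1/p-n/2}$ when $np>2$, Young's inequality gives
\begin{equation}\label{young}
\|\kappa_n(t)*g\|_{p_2}\leq Ct^{1-\frac n2+\frac1{p_2}-\frac1{p_1}}\|g\|_{p_1}
\end{equation}
for $n\in\{2,3,4\}$ and $1\leq p_1\leq p_2\leq\infty$, with $p_1<p_2$ if $n=2$. For $\eta>0$ we define
\[
k_\eta(t,x):=\frac1\eta\int_0^\eta\kappa_3(t+\lambda^2,x)\dd\lambda=\frac{1}{(t+|x|^2)(t+|x|^2+\eta^2)^{1/2}},\qquad k_0:=\kappa_3 .
\]

\begin{lem}\label{lem:K}
For $\eta\geq0$, $0<t\leq1$ and $x,x'\in\Omega$,
\[
|K(t,x)-K(t,x')|\leq C(\eta+|x-x'|)\big(k_\eta(t,x)+k_\eta(t,x')\big).
\]
\end{lem}

\begin{proof}
Let $h=|x-x'|$, $d=(t+|x|^2)^{1/2}$ and $d'=(t+|x'|^2)^{1/2}$, with $d\geq d'$. If $h\leq d/2$, the mean value inequality bounds the left-hand side by $Chd^{-3}\leq Cd^{-2}\frac{h+\eta}{d+\eta}$. If $h>d/2$, we bound it by $C(d^{-2}+d'^{-2})$ and note that $\frac{h+\eta}{d'+\eta}\geq\frac{h+\eta}{d+\eta}\geq\frac12$.
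\end{proof}

\subsubsection{Flows and superposition}

Let $\mathbf b(t,z)$ be a Borel vector field on $\Omega\times\R^2$. We use two known results. They are stated in Euclidean space in the references, and carry over to $\T^2\times\R^2$.

\begin{thm}[{DiPerna-Lions \cite[Section III]{DPL}}]\label{thm:DPL}
Assume that $\mathbf b\in\Ll^1(\R_+;\W^{1,1}_{\mathrm{loc}})$, $\mathbf b/(1+|z|)\in\Ll^1(\R_+;\Ld^\infty)$ and $\dv\mathbf b=-2$. There is a measurable map $(t,a)\mapsto Z_a(t)$ such that, for a.e.\ $a$, $Z_a$ is an integral curve of $\mathbf b$ issued from $a$, and
\begin{equation}\label{vol}
|\{a:Z_a(t)\in E\}|\leq e^{2t}|E|\qquad\text{for all }t\geq0\text{ and all Borel sets }E.
\end{equation}
\end{thm}

\begin{thm}[{Superposition principle \cite[Lemma 8.1.2, Theorem 8.2.1]{AGS}}]\label{thm:sup}
Let $0\leq f\in\Ld^\infty(0,T;\Ld^1)$ solve $\partial_tf+\dv(\mathbf bf)=0$, with $|\mathbf b|^2f$ integrable in $(t,z)$. After modification on a null set of times, $t\mapsto f(t)$ is narrowly continuous, and there is a finite measure, concentrated on the integral curves of $\mathbf b$, whose marginal at each time $t\in[0,T]$ is $f(t)$.
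\end{thm}

\subsubsection{Crossing times}

\begin{lem}\label{lem:cross}
Let $J$ be a bounded interval and $\xi:J\to\Omega$ a Lipschitz curve with $|\dot\xi-\zeta|\leq|\zeta|/2$, for some vector $\zeta\neq0$. Then, for all $r>0$,
\[
|\{t\in J:|\xi(t)|\leq r\}|\leq Cr\big(|\zeta|^{-1}+|J|\big).
\]
Consequently $\int_Jg(|\xi(t)|)\dd t\leq C(|\zeta|^{-1}+|J|)\int_0^\infty g$ for every nonincreasing $g\geq0$.
\end{lem}

\begin{proof}
In the plane, $\xi\cdot\zeta/|\zeta|$ increases at rate at least $|\zeta|/2$, so the measure is at most $4r/|\zeta|$. On the torus the claim is trivial for $r\geq1/4$. For $r<1/4$, cut $J$ into at most $1+3|\zeta||J|$ intervals on each of which $\xi$ has length at most $1/2$. On each of them a lift of $\xi$ meets at most one ball $\B(n,r)$, $n\in\mathbb{Z}^2$, and the planar bound applies. The last assertion follows from the layer-cake formula.
\end{proof}

\subsection{\emph{A priori} estimates}\label{sec:apriori}

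In this section $(u,f)$ is a weak solution. Assumption \eqref{H} is needed only from Section \ref{sec:short} on.

\subsubsection{The drag force and Duhamel's formula}

For every $\lambda>0$, splitting the integral at $\jv=\lambda$ gives
\[
m_f\leq C\lambda^{3-2/p}\|f\|_{\Ld^p_v}+\lambda^{-1}\|\jv^2f\|_{\Ld^1_v}.
\]
We optimize in $\lambda$ and use H\"older's inequality in $x$. With $\theta=(4-2/p)^{-1}$ and $1/q=1-\theta/p'$, so that $1<q\leq4/3$, this yields
\begin{equation}\label{mq}
\|m_f(t)\|_q\leq C\|f(t)\|_p^{\theta}\,\|\jv^2f(t)\|_1^{1-\theta},\qquad\text{hence}\qquad m_f\in\Ll^\infty(\R_+;\Ld^1\cap\Ld^q).
\end{equation}
We fix an exponent $\ell$ such that
\begin{equation}\label{ell}
2<\ell<4,\qquad \frac1q-\frac1\ell<\frac12 .
\end{equation}
The force $F:=j_f-\rho_fu$ satisfies $|F|\leq m_f(1+|u|)$. As $\Hs^1$ embeds in $\Ld^{q'}$ and $\Ld^{2q'}$, we get $F\in\Ll^2(\R_+;\Hs^{-1})$ and $\rho_f|u|^2\in\Ll^1(\R_+;\Ld^1)$. Thus $u$ is the Leray solution with force $F$. It is continuous in time with values in $\Ld^2$, it satisfies the energy equality, and $u=\tilde u+U$, where
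\begin{equation}\label{duhamel}
\begin{gathered}
\tilde u(t):=e^{t\Delta}u_0+\mathcal B(u,u)(t),\qquad U(t):=\int_0^tK(t-s)*F(s)\dd s,\\
\mathcal B(u,u')(t):=-\int_0^tK(t-s)*\dv(u\otimes u')(s)\dd s .
\end{gathered}
\end{equation}

\subsubsection{An estimate \emph{\`a la} Kato}

The next lemma adapts classical arguments \cite{FJR,Kato} to the presence of the drag force.

\begin{lem}\label{lem:kato}
For all $\eps,T_0>0$ there is $T\in(0,1]$ such that
\[
\|u(t_0+t)\|_\infty\leq\eps\,t^{-1/2}\qquad(0\leq t_0\leq T_0,\ 0<t\leq T).
\]
Moreover $u\in\Ll^1(\R_+;\W^{1,\ell})$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Fix $\alpha\in(4,\infty)$ with $1/q+1/\alpha<1$, and let $1/\nu=1/2-1/\alpha$. By the Gagliardo-Nirenberg inequality, $h(t):=\|u(t)\|_\alpha$ belongs to $\Ll^\nu(\R_+)$. We argue for $t_0=0$. The choice of $T$ below is uniform in $t_0\leq T_0$, because $u([0,T_0])$ is compact in $\Ld^2$ and $h^\nu$ is locally integrable.

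By \eqref{duhamel}, \eqref{young} and \eqref{mq}, for $t\leq1$,
\[
h(t)\leq\|e^{t\Delta}u_0\|_\alpha+C\int_0^t(t-s)^{\frac1\nu-1}h(s)^2\dd s+C\int_0^t(t-s)^{-\frac1q}(1+h(s))\dd s .
\]
The first term is $o(t^{-1/\nu})$ as $t\to0$. If $h$ is replaced by $\bar h(t):=\eps t^{-1/\nu}$, the right-hand side is therefore at most $(o(1)+C\eps^2)t^{-1/\nu}$, which is less than $\bar h(t)$ on a small interval $(0,T]$. On this interval $g:=(h-\bar h)_+$ satisfies
\[
g(t)\leq C\int_0^t(t-s)^{\frac1\nu-1}h(s)g(s)\dd s+C\int_0^t(t-s)^{-\frac1q}g(s)\dd s .
\]
Since $\nu>2$, the Hardy-Littlewood-Sobolev inequality gives
\[
\|g\|_{\Ld^\nu(0,T)}\leq C\big(\|h\|_{\Ld^\nu(0,T)}+T^{1-1/q}\big)\|g\|_{\Ld^\nu(0,T)},
\]
so that $h\leq\bar h$ if $T$ is small. Using \eqref{duhamel} again,
\[
\|u(t)\|_\infty\leq\|e^{t\Delta}u_0\|_\infty+C\int_0^t(t-s)^{-\frac12-\frac2\alpha}\bar h^2\dd s+C\int_0^t(t-s)^{-\frac1q-\frac1\alpha}(1+\bar h)\dd s .
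\]
This is at most $(o(1)+C\eps^2)t^{-1/2}$, and the first claim follows.

In particular $F\in\Ll^1(\R_+;\Ld^q)$. We also have $(u\cdot\nabla)u\in\Ll^1(\R_+;\Ld^{4/3})$. Hence, for $t\leq1$,
\[
\|\nabla u(t)\|_\ell\leq Ct^{\frac1\ell-1}+C\int_0^t\Big((t-s)^{\frac1\ell-\frac1q-\frac12}\|F(s)\|_q+(t-s)^{\frac1\ell-\frac54}\|(u\cdot\nabla)u(s)\|_{4/3}\Big)\dd s .
\]
All the exponents exceed $-1$ by \eqref{ell}, so the right-hand side is integrable on $(0,1)$. The same argument applies from any initial time.
\end{proof}

From now on we use the representative of $u$ that is continuous in $x$ for a.e.\ $t$.

\subsubsection{Lagrangian structure and energy equality}

By Lemma \ref{lem:kato}, Theorem \ref{thm:DPL} applies to $\mathbf b=(v,u-v)$. It provides characteristics $Z_a=(X_a,V_a)$, defined for $a$ in a set $\A$ of full measure, such that
\[
\dot X_a=V_a,\qquad\dot V_a=u(t,X_a)-V_a,\qquad Z_a(0)=a .
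\]
In particular
\begin{equation}\label{V}
|V_a(t)-e^{-t}v_a|\leq\int_0^t\|u(s)\|_\infty\dd s .
\end{equation}

\begin{lem}\label{lem:lag}
For all $t\geq0$, $f(t)$ is the push-forward of $f_0$ by $a\mapsto Z_a(t)$. Moreover $\|f(t)\|_p\leq e^{2t}\|f_0\|_p$ for $1\leq p\leq\infty$, and
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\frac12\big\||v|^2f(t)\big\|_1+\int_0^t\Big(\|\nabla u\|_2^2+\big\||v-u|^2f\big\|_1\Big)\dd s=\frac12\|u_0\|_2^2+\frac12\big\||v|^2f_0\big\|_1 .
\end{equation}
If $f_0$ satisfies \eqref{H}, so does $f(t)$, with another constant.
\end{lem}

\begin{proof}
We follow an argument of Caravenna and Crippa \cite{CC}. Let $2<\ell_0<\ell$ and $G:=(M|\nabla u|^{\ell_0})^{1/\ell_0}$, where $M$ is the Hardy-Littlewood maximal operator in $x$ (applied to periodic extensions if $\Omega=\T^2$). Then $G\in\Ll^1(\R_+;\Ld^\ell)$, and Morrey's inequality on $\B(x,2|x-x'|)$ gives
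\[
|u(t,x)-u(t,x')|\leq C\,G(t,x)\,|x-x'|\qquad\text{for all }x,x'.
\]
When $a$ ranges over a bounded set and $t$ over a bounded interval, $Z_a(t)$ stays bounded, by \eqref{V}. So \eqref{vol} and Fubini's theorem show that $t\mapsto G(t,X_a(t))$ is locally integrable for a.e.\ $a$. For such $a$, Gronwall's lemma shows that $Z_a$ is the only integral curve issued from $a$. Theorem \ref{thm:sup}, which applies because $\rho_f|u|^2\in\Ll^1(\R_+;\Ld^1)$, now gives the first claim.

The $\Ld^p$ bound follows from \eqref{vol} by duality. To get \eqref{energy}, integrate $\frac12\frac{\mathrm d}{\mathrm dt}|V_a|^2=V_a\cdot(u(t,X_a)-V_a)$ against $f_0$ and add the energy equality of the fluid. Finally, by \eqref{V} and \eqref{vol},
\[
\int_E\jv f(t)\leq C(t)\int_{\{a:Z_a(t)\in E\}}\langle v_a\rangle f_0(a)\dd a\leq C(t)\,C_0\,(e^{2t}|E|)^{1/4}.\qedhere
\]
\end{proof}

Since $V_b-u(s,X_b)=-\dot V_b$, the velocity generated by the particles is
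\begin{equation}\label{U}
U(t,x)=-\int_0^t\!\int K\big(t-s,x-X_b(s)\big)\dot V_b(s)f_0(b)\dd b\dd s .
\end{equation}
By \eqref{young}, \eqref{mq} and Lemma \ref{lem:kato}, this integral converges absolutely and is continuous in $x$.

\subsubsection{A modulus of continuity at scale $\eta$}\label{sec:short}

We now assume \eqref{H}, and we take $\eps\leq1$ and $T\leq1/10$ such that
\begin{equation}\label{small}
\|u(t)\|_\infty\leq\eps\,t^{-1/2}\qquad(0<t\leq T).
\end{equation}
Until the end of Section \ref{sec:steps}, constants may depend on the datum, on $p$ and $\ell$, and on the norms of Definition \ref{def:sol} over the time interval $[0,1]$. They never depend on $\eps$, $T$, $\eta$, the time variables or the labels.

Let $R_a:=\langle v_a\rangle$. By \eqref{V}, on $(0,T]$,
\begin{equation}\label{R}
|V_a|\leq R_a\leq3\langle V_a\rangle,\qquad|\dot V_a(t)|\leq2R_at^{-1/2},\qquad|V_a-v_a|\leq\frac{|v_a|}2\ \text{ if }|v_a|\geq3 .
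\end{equation}
The measure $\mathrm d\mu(b):=R_bf_0(b)\dd b$ satisfies, for every measurable $g\geq0$,
\begin{equation}\label{mu}
\mu(E)\leq C_0|E|^{1/4},\qquad\int R_b\dd\mu(b)\leq C,\qquad\int g(X_b(t))\dd\mu(b)\leq3\int_\Omega g\,m_f(t)\dd x .
\end{equation}
For $0<\eta\leq1/e$ we set $N:=\log(1/\eta)$ and
\begin{equation}\label{Gamma}
\Phi(t,x):=\frac1\eta\int\log\Big(1+\frac{\eta}{|x-X_b(t)|}\Big)\dd\mu(b),\qquad\Gamma(t,x):=\frac{\Phi(t,x)}{\sqrt t}+\frac Nt .
\end{equation}
As $\log(1+1/|x|)\in\Ld^{q'}(\Omega)$, we infer from \eqref{mq} and \eqref{mu} the crude bound $\Gamma(t,x)\leq C/(\eta t)$.

The point of the next lemma is that the whole past of a particle, however fast it moves, is controlled by its present position.

\begin{lem}\label{lem:ret}
For $0<t\leq T$ and $x\in\Omega$,
\[
\int_0^t\!\int k_\eta\big(t-s,x-X_b(s)\big)\dd\mu(b)\,\frac{\mathrm ds}{\sqrt s}\leq C\,\Gamma(t,x).
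\]
\end{lem}

\begin{proof}
The times $s\leq t/2$ contribute at most $C/t$, since $k_\eta(t-s,\cdot)\leq(t/2)^{-3/2}$ there. For the other times $s^{-1/2}\leq Ct^{-1/2}$. So it suffices to prove that, for $b\in\A$ and $\lambda>0$,
\begin{equation}\label{wake}
\int_0^t\big(t-s+\lambda^2+|x-X_b(s)|^2\big)^{-3/2}\dd s\leq C\Big(\frac1d+R_b\Big),\qquad d:=\lambda+|x-X_b(t)|,
\end{equation}
and then to average over $\lambda\in(0,\eta)$ and integrate against $\mu$.

Let $\tau=t-s$ and $\tau_0=d/(2R_b)$. When $\tau\leq\tau_0$ we have $\lambda+|x-X_b(s)|\geq d/2$, so these times contribute at most $C\int_0^\infty(\tau+d^2)^{-3/2}\dd\tau=C/d$. The times with $\tau\geq1/R_b$ contribute at most $2R_b^{1/2}$. There remains an interval $J$, of length at most $1/R_b$, on which $\tau\geq\tau_0$. If $|v_b|<3$, it contributes at most $2\tau_0^{-1/2}\leq C(1+1/d)$. If $|v_b|\geq3$, we apply Lemma \ref{lem:cross} with $\xi=X_b-x$, $\zeta=v_b$ and $g(r)=(\tau_0+r^2)^{-3/2}$. This bounds the contribution of $J$ by $C/(R_b\tau_0)=2C/d$.
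\end{proof}

The following statement replaces the log-Lipschitz estimate of Chemin and Lerner \cite{CL} used in \cite{HMMM}.

\begin{lem}\label{lem:mod}
For a.e.\ $t\in(0,T]$ and all $x,x'\in\Omega$,
\begin{align}
|\tilde u(t,x)-\tilde u(t,x')|&\leq C\,\frac Nt\,(\eta+|x-x'|),\label{modtilde}\\
|u(t,x)-u(t,x')|&\leq C_1\big(\Gamma(t,x)+\Gamma(t,x')\big)(\eta+|x-x'|).\label{mod}
\end{align}
\end{lem}

\begin{proof}
We have $\|\nabla e^{t\Delta}u_0\|_\infty\leq C/t$. We split the integral defining $\mathcal B(u,u)$ at $t/2$ and at $t_1:=\max(t/2,t-\eta^2)$, and use \eqref{young} and \eqref{small}.
\begin{itemize}
\item The first piece has a gradient bounded by $Ct^{-3/2}\int_0^{t/2}\|u\|_2\|u\|_\infty\dd s\leq C/t$.
\item The second piece has a gradient bounded by $Ct^{-1}\int_{t/2}^{t_1}(t-s)^{-1}\dd s\leq CN/t$.
\item The third piece is itself bounded by $Ct^{-1}\int_{t_1}^t(t-s)^{-1/2}\dd s\leq C\eta/t$.
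\end{itemize}
This proves \eqref{modtilde}. For \eqref{mod} it remains to treat $U$, which is done by combining \eqref{U} and \eqref{R} with Lemmas \ref{lem:K} and \ref{lem:ret}.
\end{proof}

\subsubsection{Particles that approach a given trajectory}

\begin{lem}\label{lem:flux}
Let $a\in\A$, let $I\subset[0,T]$ be a compact interval, let $c:I\to\R^2$ be any function, and let $r,\sigma,\sigma'>0$. The set of labels $b\in\A$ such that
\[
\min_I|X_b-X_a|\leq r,\qquad|V_b-c|\leq\sigma\ \text{ on }I,\qquad|V_b-V_a|\leq\sigma'\ \text{ on }I
\]
has Lebesgue measure at most $C\sigma^2r(r+\sigma'|I|)$.
\end{lem}

\begin{proof}
Choose at most $1+\sigma'|I|/r$ times $t_i\in I$ such that each point of $I$ is within $r/\sigma'$ of one of them. For each $b$ in the set there is an $i$ with $Z_b(t_i)\in\B(X_a(t_i),2r)\times\B(c(t_i),\sigma)$. We conclude with \eqref{vol}.
\end{proof}

A first consequence is that the logarithmic singularity of the interaction is harmless.

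\begin{lem}\label{lem:log}
For every $a\in\A$,
\[
\int\sup_{0\leq s\leq T}\Big(\int_s^T\kappa_2\big(t-s,X_a(t)-X_b(s)\big)\dd t\Big)f_0(b)\dd b\leq CT^{1/8}.
\]
\end{lem}

\begin{proof}
For $r>0$, let $E_r$ be the set of $b$ such that $|X_a(t)-X_b(s)|\leq r$ for some $s,t\in[0,T]$ with $0\leq t-s\leq r^2$. Let also
\[
\vartheta(r):=r^{-2}\sup_{s\in[0,T],\,x\in\Omega}\big|\{t\in[s,s+r^2]\cap[0,T]:|X_a(t)-x|\leq r\}\big| .
\]
Since $\kappa_2(\tau,x)\leq2\int_0^\infty\mathbf 1_{\tau\leq r^2}\mathbf 1_{|x|\leq r}\,r^{-3}\dd r$, the quantity to be estimated is at most
\begin{equation}\label{loginter}
2\int_0^\infty\vartheta(r)\Big(\int_{E_r}f_0\Big)\frac{\mathrm dr}r .
\end{equation}
Clearly $\vartheta(r)\leq\min(1,T/r^2)$, so the radii $r\geq T^{1/4}$ contribute at most $CT^{1/2}$.

Let now $r\leq T^{1/4}$. We have
\[
\vartheta(r)\leq C\min\Big(1,\frac1{R_ar}\Big)+Cr .
\]
This follows from Lemma \ref{lem:cross} if $|v_a|\geq3$, and from $\vartheta\leq1$ otherwise. The labels with $R_b>1/r$ have $f_0$-mass at most $Cr^2$. If $b\in E_r$ and $R_b\leq1/r$, then $\min_{[0,T]}|X_b-X_a|\leq r+R_br^2\leq2r$. Consider those among them with $\sigma/2<R_b\leq\sigma$, where $\sigma=2^n$ and $n\geq0$. By Lemma \ref{lem:flux}, with $c=0$ and $\sigma'=2R_a\sigma$, they form a set of measure at most $C\sigma^3(r^2+rR_aT)$. By \eqref{mu}, its $f_0$-mass is at most $C\sigma^{-1/4}(r^2+rR_aT)^{1/4}$. Summing over $n$,
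\[
\int_{E_r}f_0\leq C\min\big(1,\,r^{1/2}+(rR_aT)^{1/4}\big).
\]
The radii $r\leq T^{1/4}$ therefore contribute to \eqref{loginter} at most
\[
C\int_0^{T^{1/4}}r^{1/2}\,\frac{\mathrm dr}r+CT^{1/4}\int_0^\infty\min\Big(1,\frac1{R_ar}\Big)(R_ar)^{1/4}\,\frac{\mathrm dr}r\leq CT^{1/8}.\qedhere
\]
\end{proof}

\subsection{Uniqueness in four steps}\label{sec:steps}

Let $(u^1,f^1)$ and $(u^2,f^2)$ be two weak solutions with the same datum, which satisfies \eqref{H}. We attach a superscript $i\in\{1,2\}$ to the objects built from $(u^i,f^i)$. We may use the same $p$, $q$, $\ell$ and $\A$ for both, and assume that \eqref{small} holds for both. The parameters $\eps$ and $T$ will be chosen small, in this order and independently of $\eta$.

Let $w:=u^1-u^2$ and $\delta V_a:=V_a^1-V_a^2$. For $t\leq T$ we define
\[
D(t):=\sup_{a\in\A}\int_0^ts^{-1/4}|\delta\dot V_a(s)|\dd s,\qquad y(t):=\int_0^ts^{1/4}D(s)\dd s .
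\]
By \eqref{V} and \eqref{small}, $|\delta\dot V_a(s)|\leq Cs^{-1/2}$ uniformly in $a$. Hence $D$ is finite and nondecreasing, and
\begin{equation}\label{Dbasic}
D(t)\leq Ct^{1/4},\qquad|\delta V_a(t)|\leq t^{1/4}D(t),\qquad\sup_{s\leq t}|X_a^1(s)-X_a^2(s)|\leq y(t)\leq t^{5/4}D(t).
\end{equation}
By \eqref{duhamel} and \eqref{U}, $w=\tilde w+w_X+w_V$, where
\begin{align*}
\tilde w&:=\tilde u^1-\tilde u^2=\mathcal B(u^1,w)+\mathcal B(w,u^2),\\
w_X(t,x)&:=-\int_0^t\!\int\big[K(t-s,x-X_b^1(s))-K(t-s,x-X_b^2(s))\big]\dot V_b^1(s)f_0(b)\dd b\dd s,\\
w_V(t,x)&:=-\int_0^t\!\int K(t-s,x-X_b^2(s))\,\delta\dot V_b(s)f_0(b)\dd b\dd s .
\end{align*}

\subsubsection{Step 1: estimate for the fluid}

\begin{lem}\label{lem:fluid}
Let $S(t):=\int_0^ts^{-\frac14-\frac1\ell}\|w(s)\|_\ell\dd s$. If $\eps$ is small enough, then for $t\leq T$,
\[
S(t)\leq CD(t)\qquad\text{and}\qquad\int_0^ts^{-1/4}\|\tilde w(s)\|_\infty\dd s\leq C\eps D(t).
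\]
\end{lem}

\begin{proof}
By interpolation $\|u^i(s)\|_\ell\leq Cs^{1/\ell-1/2}$, so $S$ is finite. We shall use three times, together with Fubini's theorem, the identity
\begin{equation}\label{beta}
\int_{s'}^\infty s^{-\theta_1}(s-s')^{-\theta_2}\dd s=C(s')^{1-\theta_1-\theta_2}\qquad(0<\theta_2<1<\theta_1+\theta_2).
\end{equation}
By \eqref{young} and \eqref{small},
\begin{align*}
\|\tilde w(s)\|_\ell&\leq C\eps\int_0^s(s-s')^{-\frac12}(s')^{-\frac12}\|w(s')\|_\ell\dd s',\\
\|\tilde w(s)\|_\infty&\leq C\eps\int_0^s(s-s')^{-\frac12-\frac1\ell}(s')^{-\frac12}\|w(s')\|_\ell\dd s' .
\end{align*}
As $2<\ell<4$, \eqref{beta} gives
\begin{equation}\label{wtilde}
\int_0^ts^{-\frac14-\frac1\ell}\|\tilde w(s)\|_\ell\dd s+\int_0^ts^{-\frac14}\|\tilde w(s)\|_\infty\dd s\leq C\eps S(t).
\end{equation}
Next, Minkowski's inequality, the bound $\|K(\tau)\|_\ell\leq C\tau^{1/\ell-1}$ and \eqref{beta} give
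\[
\int_0^ts^{-\frac14-\frac1\ell}\|w_V(s)\|_\ell\dd s\leq C\int\!\int_0^t(s')^{-\frac14}|\delta\dot V_b(s')|\dd s'\,f_0(b)\dd b\leq CD(t).
\]
Finally, by Lemma \ref{lem:K} with $\eta=0$, \eqref{R} and \eqref{mu},
\[
|w_X(s)|\leq Cy(s)\int_0^s\kappa_3(s-s')*(m_{f^1}+m_{f^2})(s')\,\frac{\mathrm ds'}{\sqrt{s'}} .
\]
By \eqref{young}, \eqref{mq} and \eqref{ell}, this implies $\|w_X(s)\|_\ell\leq Cy(s)s^{1/\ell-1/q}$. With \eqref{Dbasic} we obtain $s^{-1/4-1/\ell}\|w_X(s)\|_\ell\leq CD(s)$.

Altogether $S(t)\leq C\eps S(t)+CD(t)$. This proves the first claim, and the second follows from \eqref{wtilde}.
\end{proof}

\subsubsection{Step 2: estimate for the characteristics}

For $a\in\A$ we let $\gamma_a^i(t):=\Gamma^i(t,X_a^i(t))$ and $\gamma_a:=\gamma_a^1+\gamma_a^2$. These functions depend on $\eta$, and each $\gamma^i_a$ involves one solution only.

\begin{lem}\label{lem:D}
If $\eps$ and $T$ are small enough, then for all $0<\eta\leq1/e$ and $t\leq T$,
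\[
D(t)\leq C\eta^{1/4}+C\sup_{a\in\A}\int_0^t\mathbf 1_{s\geq\eta}\,s^{-1/4}\gamma_a(s)\big(\eta+y(s)\big)\dd s .
\]
\end{lem}

\begin{proof}
The equations of the characteristics, \eqref{duhamel} and \eqref{U} give
\[
\delta\dot V_a(t)=Q_a(t)+\tilde w(t,X_a^2(t))+w_V(t,X_a^2(t))-\delta V_a(t),
\]
where
\begin{align*}
Q_a(t):={}&\tilde u^1(t,X_a^1(t))-\tilde u^1(t,X_a^2(t))\\
&-\int_0^t\!\int\big[K(t-s,X_a^1(t)-X_b^1(s))-K(t-s,X_a^2(t)-X_b^2(s))\big]\dot V_b^1(s)f_0(b)\dd b\dd s .
\end{align*}
The two space arguments of $K$ are at distance at most $2y(t)$. Hence \eqref{modtilde}, \eqref{R} and Lemmas \ref{lem:K} and \ref{lem:ret} yield
\[
|Q_a(t)|\leq C\gamma_a(t)\big(\eta+y(t)\big).
\]
By Fubini's theorem and Lemma \ref{lem:log},
\begin{align*}
\int_0^ts^{-\frac14}|w_V(s,X_a^2(s))|\dd s
&\leq C\int\!\int_0^t(s')^{-\frac14}|\delta\dot V_b(s')|\int_{s'}^T\kappa_2\big(s-s',X_a^2(s)-X_b^2(s')\big)\dd s\dd s'f_0(b)\dd b\\
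&\leq CT^{1/8}D(t).
\end{align*}
The term $\tilde w$ is handled by Lemma \ref{lem:fluid}, and $\int_0^ts^{-1/4}|\delta V_a|\dd s\leq TD(t)$. We use these bounds for $s\geq\eta$, and the first inequality in \eqref{Dbasic} for $s\leq\eta$. This gives the stated inequality with the additional term $C(\eps+T^{1/8})D(t)$, which is absorbed by the left-hand side.
\end{proof}

We now fix $\eps$ and $T$ so that Lemmas \ref{lem:fluid} and \ref{lem:D} hold.

\subsubsection{Step 3: time spent near a trajectory}

The next proposition is the core of the proof. Its argument is circular in appearance: a bound on $\gamma$ makes relative trajectories almost straight, and this in turn gives a better bound on $\gamma$. We close the loop by continuity in the length of the time interval.

\begin{propo}\label{prop:key}
Let $\Lambda:=N^{3/4}$. If $\eta$ is small enough, then for $i=1,2$,
\[
\sup_{a\in\A}\int_t^{t+\tau}\gamma_a^i(s)\dd s\leq CN^{5/8}\qquad\text{whenever }0<t\leq t+\tau\leq T\text{ and }\tau\leq t/\Lambda .
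\]
\end{propo}

\begin{proof}
We work with one solution and drop the superscript $i$, so that $\gamma_a(s)=\Gamma(s,X_a(s))$ in this proof. Fix $t$, and let $\Theta(\tau)$ be the left-hand side. Since $\Gamma(s,x)\leq C/(\eta t)$ for $s\geq t$, the function $\Theta$ is continuous. With $C_1$ as in \eqref{mod}, we shall prove that, for $0<\tau\leq\min(t/\Lambda,T-t)$,
\begin{equation}\label{boot}
\tau\Theta(\tau)\leq\frac1{16C_1}\quad\Longrightarrow\quad\Theta(\tau)\leq CN\Lambda^{-1/2}=CN^{5/8}.
\end{equation}
The conclusion of \eqref{boot} gives $\tau\Theta(\tau)\leq CN^{-1/8}$, which is less than $1/(32C_1)$ for small $\eta$, uniformly in $t$. So the proposition follows from \eqref{boot} by continuity.

Assume the hypothesis of \eqref{boot}. Let $I=[t,t+\tau]$, $a\in\A$ and $\xi_b:=X_b-X_a$. We claim that for all $r>0$,
\begin{equation}\label{tube}
\mathcal T(r):=\int\big|\{s\in I:|\xi_b(s)|\leq r\}\big|\dd\mu(b)\leq C\sqrt{\tau r(r+\eta)} .
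\end{equation}
Only the labels with $\min_I|\xi_b|\leq r$ matter. We sort them by comparing
\[
\sigma_b:=\max_I|\dot\xi_b|\qquad\text{with}\qquad\sigma_*:=\frac{r+\eta}\tau .
\]

\emph{Slow particles: $\sigma_b\leq\sigma_*$.} By Fubini's theorem, \eqref{vol} and \eqref{mu}, they contribute at most
\[
\int_I\mu\big\{b:Z_b(s)\in\B(X_a(s),r)\times\B(V_a(s),\sigma_*)\big\}\dd s\leq C\tau(r\sigma_*)^{1/2}=C\sqrt{\tau r(r+\eta)} .
\]

\emph{Fast particles: $\sigma_b>\sigma_*$.} On $I$ we have $\eta+|\xi_b|\leq\eta+r+\tau\sigma_b\leq2\tau\sigma_b$. Since $\ddot\xi_b=u(s,X_b)-u(s,X_a)-\dot\xi_b$, estimate \eqref{mod} gives
\[
\int_I|\ddot\xi_b|\dd s\leq4C_1\tau\Theta(\tau)\,\sigma_b+\tau\sigma_b\leq\frac{\sigma_b}2 .
\]
So Lemma \ref{lem:cross} applies, with $\zeta$ the value of $\dot\xi_b$ at a time when $|\dot\xi_b|=\sigma_b$, and
\[
\big|\{s\in I:|\xi_b(s)|\leq r\}\big|\leq Cr\Big(\frac1{\sigma_b}+\tau\Big).
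\]
The term $Cr\tau$ contributes at most $Cr\tau$ to $\mathcal T(r)$, because $\mu$ is finite. For the other term, consider the labels with $\sigma<\sigma_b\leq2\sigma$, where $\sigma=2^n\sigma_*$ and $n\geq0$. Note that $\sigma\tau\geq r$. By Lemma \ref{lem:flux} with $c=V_a$, these labels form a set of Lebesgue measure at most $C\sigma^3r\tau$, hence of $\mu$-measure at most $C(\sigma^3r\tau)^{1/4}$. The total contribution is at most
\[
C\sum_{n\geq0}r\Big(\frac{r\tau}{2^n\sigma_*}\Big)^{1/4}\leq Cr\sqrt\tau .
\]
This proves \eqref{tube}.

We now use the identity $\frac1\eta\log(1+\frac\eta d)=\int_d^\infty\frac{\mathrm dr}{r(r+\eta)}$ in \eqref{Gamma}. With \eqref{tube} for $r\leq1$, and the trivial bound $\mathcal T(r)\leq C\tau$ for $r\geq1$, we find
\[
\int_I\Phi(s,X_a(s))\dd s=\int_0^\infty\frac{\mathcal T(r)}{r(r+\eta)}\dd r\leq C\sqrt\tau\int_0^1\frac{\mathrm dr}{\sqrt{r(r+\eta)}}+C\tau\leq CN\sqrt\tau .
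\]
Therefore $\int_I\gamma_a\leq CN\sqrt{\tau/t}+N\tau/t\leq CN\Lambda^{-1/2}$, which is \eqref{boot}.
\end{proof}

\subsubsection{Step 4: conclusion}

Let $\eta$ be small and $D_*:=\sup_{t\leq T}e^{-\Lambda\sqrt t}D(t)$, which is finite. Because the position is obtained from the velocity by one more integration, we gain a factor $1/\Lambda$:
\begin{equation}\label{gain}
s^{-1/4}y(s)\leq\int_0^sD(s')\dd s'\leq\frac{2D_*}\Lambda\sqrt s\,e^{\Lambda\sqrt s}.
\end{equation}
Fix $t\in(0,T]$ and let $t_n:=t(1+1/\Lambda)^{-n}$ for $n\geq0$. Proposition \ref{prop:key} applies on each interval $[t_{n+1},t_n]$. At most $C\Lambda N$ of these intervals meet $[\eta,T]$, so that
\[
\eta\int_0^t\mathbf 1_{s\geq\eta}\,s^{-1/4}\gamma_a(s)\dd s\leq C\eta^{3/4}\Lambda N\cdot N^{5/8}\leq C\eta^{1/4}.
\]
Next, $\sqrt{t_n}-\sqrt{t_{n+1}}$ lies between $\sqrt{t_n}/(4\Lambda)$ and $1/(2\Lambda)$. Hence
\[
\sum_{n\geq0}\sqrt{t_n}\,e^{\Lambda\sqrt{t_n}}\leq C\Lambda\sum_{n\geq0}\int_{\sqrt{t_{n+1}}}^{\sqrt{t_n}}e^{\Lambda z}\dd z\leq Ce^{\Lambda\sqrt t},
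\]
and \eqref{gain} gives
\[
\int_0^ts^{-1/4}\gamma_a(s)y(s)\dd s\leq C\,\frac{N^{5/8}}\Lambda\,D_*\,e^{\Lambda\sqrt t}=CN^{-1/8}D_*\,e^{\Lambda\sqrt t}.
\]
Inserting both bounds in Lemma \ref{lem:D}, we get $D_*\leq C\eta^{1/4}+CN^{-1/8}D_*$. For small $\eta$ the last term is absorbed, and
\[
D(T)\leq e^{\Lambda}D_*\leq C\exp\Big(N^{3/4}-\frac N4\Big).
\]
Since $D(T)$ does not depend on $\eta$, letting $\eta\to0$ gives $D(T)=0$. Thus $Z^1=Z^2$ on $[0,T]$. By Lemma \ref{lem:lag}, $f^1=f^2$ on this interval, and by Lemma \ref{lem:fluid}, $u^1=u^2$.

Suppose finally that the supremum $t_*$ of the times up to which the solutions agree is finite. They also agree at $t_*$, since $u^i$ is continuous in $\Ld^2$ and $f^i$ is narrowly continuous. By Lemma \ref{lem:lag}, their common value at $t_*$ is a finite-energy datum satisfying \eqref{H}. The argument above, started at $t_*$, contradicts the definition of $t_*$. This proves uniqueness, and existence is proved in Appendix \ref{app:ex}. \qed

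\section{Comments and open questions}\label{sec:comments}

Corollary \ref{coro} shows that, in dimension two, the hypotheses under which weak solutions are usually constructed also make them unique. Together with Proposition \ref{prop:comp} below, it shows that they depend continuously on the datum in weak topologies.

The exponent $4/3$ in \eqref{H} is suggested by the following heuristic, which plays no part in the proof. Consider a small cluster of particles that slip through the fluid with a nonzero velocity $v_*$. At small scales the fluid responds through the steady Stokes equation with force $\rho_fv_*$, whose kernel is homogeneous of degree $0$ up to additive constants. In the frame of the cluster, the resulting Vlasov equation is invariant under
\[
f\mapsto\lambda^{-3}f(t,x/\lambda,v/\lambda).
\]
This transformation preserves the norms of $\Ld^{4/3}$ and $\Ld^{4/3,\infty}$, and the profile $(|x|+|v|)^{-3}$. The same exponent occurs in the kinetic Strichartz estimate $\|\rho_f\|_{\Ld^2_{t,x}}\leq C\|f_0\|_{4/3}$ for free transport in the plane \cite{CP}.

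We do not prove that \eqref{H} is optimal. Weak solutions exist for every finite-energy datum with $f_0\in\Ld^p$ for some $p>1$, and we do not know whether they can fail to be unique when $p<4/3$. Measure-valued data, such as monokinetic ones, are not covered either.

\appendix

\section{Existence and weak stability}\label{app:ex}

\begin{propo}\label{prop:comp}
Let $1<p<\infty$, and let $(u^n,f^n)$ be weak solutions whose data satisfy
\[
\sup_n\big(\|u_0^n\|_2+\|\jv^2f_0^n\|_1+\|f_0^n\|_p\big)<\infty
\]
and converge to $(u_0,f_0)$ in the sense of distributions. Then a subsequence converges, in the sense of distributions, to a weak solution with datum $(u_0,f_0)$. If $f_0$ satisfies \eqref{H}, the whole sequence converges.
\end{propo}

\begin{proof}
By Lemma \ref{lem:lag}, the norms of Definition \ref{def:sol} are bounded uniformly in $n$ on every bounded time interval. By \eqref{mq}, so are the norms of $m_{f^n}$ in $\Ld^\infty_t\Ld^q_x$ and of the drag force in $\Ld^2_t\Hs^{-1}_x$. The Aubin-Lions lemma gives a subsequence along which $u^n\to u$ in $\Ll^2(\R_+;\Ll^\alpha(\Omega))$ for all $\alpha<\infty$. We may also assume that $f^n\rightharpoonup f$ weakly-$*$ in $\Ll^\infty(\R_+;\Ld^p)$. The bound on the second moment controls large velocities, so $\rho_{f^n}\rightharpoonup\rho_f$ and $j_{f^n}\rightharpoonup j_f$ weakly-$*$ in $\Ll^\infty(\R_+;\Ld^q)$. We can therefore pass to the limit in $u^n\otimes u^n$, $u^nf^n$ and $\rho_{f^n}u^n$. The limit inherits the bounds of Definition \ref{def:sol}. The last assertion follows from the uniqueness proved in Section \ref{sec:steps}.
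\end{proof}

If a finite-energy datum satisfies \eqref{H}, then $f_0\in\Ld^1\cap\Ld^{4/3,\infty}\subset\Ld^p$ for $1<p<4/3$. The existence part of Theorem \ref{thm:main} follows by applying Proposition \ref{prop:comp} to solutions issued from the bounded data $(u_0,\min(f_0,n))$, which are provided by \cite{BDGM} and \cite[Appendix A]{HMMM}.

\section{The Oseen kernel on the plane and on the torus}\label{app:K}

Let $G_t$ be the heat kernel of $\Omega$. Comparing Fourier symbols shows that
\[
K(t)=G_t\,\mathrm{Id}+\int_t^\infty\nabla^2G_s\dd s .
\]
On the plane, the Gaussian formula gives $|\nabla^nG_s|\leq C_n\kappa_{n+2}(s,\cdot)$ for all $s>0$ and $n\geq0$. On the torus, the same bound holds for $s\leq1$, by summing the Gaussian over the lattice. It also holds for $s\geq1$ when $n\geq1$, since $\nabla^nG_s$ then decays exponentially in $s$. As $\int_t^\infty\kappa_{n+4}(s,x)\dd s=\frac2{n+2}\kappa_{n+2}(t,x)$, we obtain \eqref{K} in both cases.

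\end{document}
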